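\documentclass[pre,aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Quantized Geometric Phases in Multilayer Particle Diffusion Systems: Insights from a Boundary Winding Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two counter-moving diffusive rings have been reported to acquire a geometric phase of $\pm\pi$ when their velocity is cycled through an exceptional point. In the two-mode model of that device, a pause reverses the sign of the final state, so the phase is not determined by the path. Here a phase that depends only on the path is established for the full advection-diffusion equation. In any stack of sliding layers, a slow cycle that keeps the slowest mode isolated produces geometric phases $-\pi W$ and $+\pi W$ on the two walls, where the integer $W$ is the winding number of the ratio of the wall amplitudes. A nonzero $W$ requires two independent velocities and, for well-mixed layers, four layers. Both thresholds are attained. As an application, a mirror-symmetric phase shifter is constructed from counter-moving rings. It has no dynamical phase and displaces a concentration wave by exactly half a wavelength per cycle, for every sufficiently slow timing. All results are analytical and carry over to heat transfer.
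\end{abstract}
\maketitle

\section{Introduction}

Particle diffusion smooths a concentration profile without moving its crests. Relative motion between the parts of a medium changes this picture. When two rings slide past each other while exchanging heat or particles, a sinusoidal profile obeys a non-Hermitian Hamiltonian with an exceptional point (EP). The profile stands still below the EP and moves above it \cite{Li19}. This observation has made moving rings a standard platform for topological effects in diffusion \cite{Review24}.

Among these effects is the geometric phase \cite{Berry84,GW88}. Liu, Xu, Dai and Wang \cite{Liu23}, building on Refs.~\cite{Xu20,Xu21}, describe a phase of $\pm\pi$ for two rings whose velocity cycle contains the EP, and no phase otherwise. A phase of $\pi$ has also been reported for two orthogonal pairs of advections that encircle EPs \cite{XuPRL21}. Later work has added chiral heat transport \cite{XuPRL23} and programmed transport by time modulation \cite{Jin25}. Geometric pumps of heat and probability form a related subject \cite{Sinitsyn09,Wang21}. The theory of the ring devices rests mainly on few-mode Hamiltonians. It leaves open whether sliding layers can produce a phase that survives a change in the timing of the cycle, which is the defining property of a geometric phase.

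This paper answers that question for the full advection-diffusion equation. The geometric phase of any stack of layers is expressed by an integer $W$ that can be read on its two walls (Results 1 and 2). The integer vanishes for the two-ring device, and for every stack of at most three well-mixed layers (Result 3). Explicit stacks then realize every value of $W$, and one of them gives the phase with no finite-rate error (Result 4).

Several ingredients are known. Adiabatic following holds for the least dissipative mode \cite{NR92,Joye07}. Complex symmetric Hamiltonians have geometric phases $0$ or $\pi$ modulo $2\pi$ \cite{MKS05}, and a loop around a pair of EPs can give $\pi$ without exchanging modes \cite{Ryu24}. Integer refinements of the Zak phase occur in Hermitian band theory \cite{Pletyukhov20}. The contributions here are the wall formula for diffusion, the sharp thresholds, and the realizations in which only velocities are varied.

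\section{Theory of Non-Hermitian Multilayer Diffusion Systems}

The two-ring model shows where the difficulty lies. With wave number $k$, diffusivity $D$, exchange rate $h$ and velocities $\pm u$, the Hamiltonian $H$ of Ref.~\cite{Liu23} satisfies
\begin{equation}
-iH=-(k^2D+h)I+K_0,\qquad
K_0=\begin{pmatrix}-iku&h\\ h&iku\end{pmatrix},\qquad K_0^2=(h^2-k^2u^2)I .
\end{equation}
Above the EP, let $\omega=\sqrt{k^2u^2-h^2}$. Then $e^{\pi K_0/\omega}=-I$. Take any cycle that goes beyond the EP, and insert there a pause of length $\pi/\omega$. The path is unchanged, but the final state is multiplied by a negative number, whatever the initial state. For $k=10\,\mathrm{m}^{-1}$, $h=2\times10^{-3}\,\mathrm{s}^{-1}$ and $u=300\,\mu\mathrm{m/s}$, this pause lasts about $1400$\,s. A displacement of $\pi$ obtained by crossing the EP is thus a property of the timing. To avoid this, the slowest mode will be kept isolated throughout the cycle.

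Consider a stack of finitely many rings. The periodic coordinate $x$ runs along the rings, and $0\le y\le\ell$ runs across the stack. Each layer has its own diffusivity $D>0$ and velocity $v$, and the walls $y=0,\ell$ are impermeable. The concentration obeys $\partial_tc+v\,\partial_xc=\nabla\cdot(D\nabla c)$. For $c=c_0+\re[f(y,t)e^{ikx}]$ this becomes
\begin{equation}\label{model}
\partial_tf=Lf,\qquad L=L_0-ikv,\qquad L_0=\partial_yD\,\partial_y-k^2D ,
\end{equation}
with $f$ and $D\partial_yf$ continuous and $D\partial_yf=0$ on the walls. The Hamiltonian is $iL$. The operator $L_0$ is self-adjoint and nonpositive, with compact resolvent. Hence the spectrum of $L$ is discrete and satisfies
\begin{equation}\label{box}
\re z\le0,\qquad |\im z|\le k\max|v| .
\end{equation}
Moreover, $L$ is symmetric for the bilinear form $(f,g)=\int_0^\ell fg\,dy$, which involves no complex conjugation.

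A \emph{cycle} is a continuous, piecewise $C^1$ family of velocity profiles $v_s$, $0\le s\le1$, with $v_1=v_0$. An eigenvalue is \emph{dominant} if it is algebraically simple and has a larger real part than all the others. The cycle is \emph{gapped} if a dominant eigenvalue $\lambda_s$ exists for every $s$. By Eq.~(\ref{box}) and compactness, the gap is then uniform in $s$. The eigenvalue and its spectral projection are as regular in $s$ as the velocities \cite{Kato}.

An eigenfunction of a simple eigenvalue is not self-orthogonal. It can therefore be chosen continuously in $s$ with
\begin{equation}\label{norm}
(\psi_s,\psi_s)=1,\qquad\text{so that}\qquad(\psi_s,\partial_s\psi_s)=0 .
\end{equation}
It cannot vanish on a wall, because zero value and zero flux force $\psi_s\equiv0$. Since $\psi_1=\pm\psi_0$, the ratio of its wall values traces a closed curve that avoids the origin. Its winding number is
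\begin{equation}
W=\frac1{2\pi}\,\Delta\arg\frac{\psi_s(\ell)}{\psi_s(0)}\in\mathbb Z ,
\end{equation}
where $\Delta\arg$ denotes the continuous change of argument along the cycle. Reversing the cycle changes the sign of $W$, and repeating it multiplies $W$.

\emph{Result 1. For every gapped cycle,}
\begin{equation}\label{index}
\Delta\arg\psi_s(0)=-\pi W,\qquad \Delta\arg\psi_s(\ell)=+\pi W,\qquad \psi_1=(-1)^W\psi_0 .
\end{equation}

To prove this, let $\Phi(y,z)$ solve the differential equation $L\Phi=z\Phi$ with $\Phi=1$ and $D\partial_y\Phi=0$ at $y=0$. Define $\chi(z;v)=D\partial_y\Phi|_{y=\ell}$. This function is entire in $z$, and its zeros are the eigenvalues, with their algebraic multiplicities. Differentiating the equation in $z$ gives
\[
\partial_y\left[\Phi\,D\partial_y\partial_z\Phi-\partial_z\Phi\,D\partial_y\Phi\right]=\Phi^2 .
\]
At $z=\lambda_s$, integration across the stack yields $(\Phi,\Phi)=\Phi(\ell)\,\partial_z\chi$. Since $\psi_s=\psi_s(0)\Phi$, it follows that
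\begin{equation}\label{product}
\psi_s(0)\,\psi_s(\ell)=\frac1{\partial_z\chi(\lambda_s;v_s)} .
\end{equation}

The key point is that the right side does not wind. Consider $\chi(\lambda_s+r;v_s)/r$ for real $r\ge0$, with the value $\partial_z\chi$ at $r=0$. It is continuous, and it never vanishes because no eigenvalue lies to the right of $\lambda_s$. Thus $\partial_z\chi(\lambda_s;v_s)$ has the same winding number as $\chi(\lambda_s+r_0;v_s)$, where $r_0$ is chosen so that $\re\lambda_s+r_0>0$ for all $s$. The latter curve is contracted to a point by
\[
\chi\big(\tau(\lambda_s+r_0)+1-\tau;\ \tau v_s\big),\qquad 0\le\tau\le1,
\]
which never vanishes by Eq.~(\ref{box}). The two changes of argument in Eq.~(\ref{index}) therefore have sum zero. Their difference is $2\pi W$ by definition, and Result 1 follows.

The same reasoning covers \emph{well-mixed} stacks, in which each layer has a single amplitude, as in the two-ring model. With capacities $m_j>0$ and conductances $\kappa_{ij}=\kappa_{ji}>0$ between neighbors, the equations are
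\begin{equation}\label{lumped}
m_j\dot f_j=\sum_{i=j\pm1}\kappa_{ij}(f_i-f_j)-m_j(k^2D_j+ikv_j)f_j,\qquad j=1,\dots,N .
\end{equation}
In the variables $\sqrt{m_j}f_j$, the generator $L$ is symmetric and tridiagonal, with off-diagonal entries $b_j>0$. The $(1,N)$ entry of $(z-L)^{-1}$ is $1/\chi$, where $\chi=\det(z-L)/\prod_jb_j$. Its residue at $\lambda_s$ gives Eq.~(\ref{product}), with the first and last layers as the walls. The rest of the proof is unchanged. For heat transfer in a continuous stack, the heat capacity enters as a positive weight in $(f,g)$, and the proof is again the same.

In summary, the holonomy of the slowest mode is fixed by one integer. Unlike a sign, this integer records the direction and the number of the cycles.

\section{Analysis of Eigenstate Evolution and Geometric Phase}

The next step is to show that the actual concentration follows $\psi_s$. A \emph{timing of rate $\epsilon$} is any Lipschitz function $s(t)$ that goes from $s(0)=0$ to $s(t_f)=1$ with $0\le\dot s\le\epsilon$. Pauses of any length are allowed. The velocities are held fixed after $t_f$.

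\emph{Result 2. For every gapped cycle there is an $\epsilon_0>0$ with the following property. For every timing of rate $\epsilon\le\epsilon_0$, the solution of Eq.~(\ref{model}) that starts from $\psi_0$ satisfies}
\begin{equation}\label{adiabatic}
f(y,t)=\exp\Big(\int_0^t\lambda_{s(t')}\,dt'\Big)\big[\psi_{s(t)}(y)+O(\epsilon)\big],
\end{equation}
\emph{uniformly in $y$, $t$ and the timing. The phases accumulated on the walls are thus}
\begin{equation}\label{walls}
\int_0^{t_f}\im\lambda\,dt\mp\pi W+O(\epsilon),
\end{equation}
\emph{with the upper sign at $y=0$. Suppose also that the stack is mirror symmetric and counter-moving, meaning that $D(\ell-y)=D(y)$ and $v_s(\ell-y)=-v_s(y)$. Then $\lambda_s$ is real, and}
\begin{equation}\label{exact}
\lim_{t\to\infty}\frac{f(\cdot,t)}{\|f(\cdot,t)\|}=(-1)^W\frac{\psi_0}{\|\psi_0\|} .
\end{equation}
\emph{In this case the wall phases converge to exactly $\mp\pi W$.}

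Here $\|\cdot\|$ is the $L^2$ norm. The proof uses the standard method of frozen coefficients \cite{Coppel}, arranged so that the constants do not depend on the timing. Write
\[
F=e^{-\int_0^t\lambda\,dt'}f=\alpha\psi+G,\qquad \alpha=(\psi,F),\qquad(\psi,G)=0 .
\]
Let $\widetilde L_s=L_s-\lambda_s-\psi_s(\psi_s,\cdot)$. Equations (\ref{model}) and (\ref{norm}) give
\begin{equation}\label{split}
\dot\alpha=\dot s\,(\partial_s\psi,G),\qquad
\dot G=\widetilde L_sG-\dot s\,\big[(\partial_s\psi,G)\psi+\alpha\,\partial_s\psi\big],
\end{equation}
with $\alpha(0)=1$ and $G(0)=0$.

The operator $\widetilde L_s-L_0$ is bounded and Lipschitz in $s$. Each $\widetilde L_s$ generates a compact analytic semigroup and has its spectrum in the open left half-plane, so this semigroup decays exponentially. Continuity in $s$ and a finite cover of $[0,1]$ make the decay uniform. Hence there is a $\tau_0$ with $\|e^{\tau_0\widetilde L_s}\|\le1/4$ for all $s$.

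During a time $\tau_0$, the operator $\widetilde L_{s(t)}$ changes by $O(\epsilon)$. By Duhamel's formula, its propagator over any such interval has norm at most $1/2$ when $\epsilon$ is small. The propagator therefore decays exponentially, with constants independent of the timing. Equation (\ref{split}) and $\int\dot s\,dt=1$ now imply
\[
\sup_t\|G\|\le\mathrm{const}\cdot\epsilon\,\big(\sup_t\|G\|+\sup_t|\alpha|\big),\qquad
\sup_t|\alpha-1|\le\mathrm{const}\cdot\sup_t\|G\| .
\]
Thus $\|G\|=O(\epsilon)$ and $\alpha=1+O(\epsilon)$.

For the pointwise bound, note that $\|\dot G-L_0G\|=O(\epsilon)$. For $0<\tau\le1$, the operator $e^{\tau L_0}$ maps $L^2$ into $H^1\subset L^\infty$ with norm $O(\tau^{-1/2})$. Duhamel's formula over the last unit of time, or from $t=0$ if $t<1$, gives $\sup_y|G|=O(\epsilon)$. This proves Eq.~(\ref{adiabatic}). The wall values of $\psi_s$ are bounded away from zero, so Eq.~(\ref{walls}) follows from Result 1. The argument also applies to well-mixed stacks.

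In the mirror-symmetric case, the antilinear map $(\Theta f)(y)=\overline{f(\ell-y)}$ commutes with every $L_s$. The spectrum is then invariant under conjugation, so the dominant eigenvalue is real. Equation (\ref{norm}) forces $\Theta\psi_s=\pm\psi_s$, with a sign that is independent of $s$ by continuity. The solution $F$ keeps the same symmetry. Consequently $\bar\alpha=(\Theta\psi,\Theta F)=\alpha$. Being real and close to $1$, the coefficient $\alpha$ is positive. After $t_f$ it is constant, while $G$ decays uniformly in $y$. This proves Eq.~(\ref{exact}) and the exact values of the wall phases.

Whether $W$ can differ from zero is a separate question. The simplest devices all fail.

\emph{Result 3. A gapped cycle has $W=0$ in each of the following cases: (a) all velocities are continuous functions of one real parameter $u$, which is cycled; (b) the stack is well mixed and has at most three layers, with arbitrary materials and independent velocities.}

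In case (a), the wall ratio is a continuous nonzero function on the interval swept by $u$, and every loop in an interval is contractible. This covers the two-ring device with velocities $\pm u$, even when its layers are fully resolved.

In case (b), it suffices to show that the wall ratio of a dominant eigenvector $(f_1,\dots,f_N)$ of the symmetric matrix $L$ is never a negative number. The case $N=1$ is trivial. For $N=2$, suppose that $f_2/f_1=-q<0$. The trace of $L$ shows that the other eigenvalue is $\lambda+b_1(q+1/q)$, which contradicts dominance.

For $N=3$, put $p=\lambda-L_{11}$, $m=\lambda-L_{22}$ and $r=\lambda-L_{33}$, so that $pf_1=b_1f_2$ and $rf_3=b_2f_2$. The other eigenvalues are $\lambda+z_1$ and $\lambda+z_2$, where $z_{1,2}$ are the roots of
\begin{equation}
z^2+Az+B=0,\qquad A=p+m+r,\qquad B=pr+m(p+r)-b_1^2-b_2^2 .
\end{equation}
Dominance means $\re z_{1,2}<0$. Substituting $A=-z_1-z_2$ and $B=z_1z_2$ verifies the complex Routh--Hurwitz identity
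\begin{equation}\label{hurwitz}
E\equiv(\re A)^2\re B+\re A\,\im A\,\im B-(\im B)^2=\re z_1\,\re z_2\,|z_1+\bar z_2|^2>0 .
\end{equation}
If $f_2=0$, then $p=r=0$ and $B<0$, which gives $E\le0$. Hence $f_2\ne0$, and then $m=b_1^2/p+b_2^2/r$ and $f_3/f_1=b_2p/(b_1r)$.

Suppose that this ratio is negative, so that $p=-qr$ with $q>0$. Reversing the stack replaces $b_2^2-b_1^2/q$ by $-q(b_2^2-b_1^2/q)$, so this quantity may be assumed nonnegative. Set
\[
r=r_1+ir_2,\qquad \beta=\frac{b_2^2-b_1^2/q}{|r|^2}\ge0,\qquad \sigma=1-q+\beta .
\]
Then $A=\sigma r_1+i(\sigma-2\beta)r_2$ and $B=-qr^2-b_1^2/q-qb_2^2$. In particular,
\[
\im B=-2qr_1r_2,\qquad \re B\le q(r_2^2-r_1^2)-q\beta(r_1^2+r_2^2).
\]
Inserting these expressions and using $q=1+\beta-\sigma$ gives
\begin{equation}
E\le-q(1+\beta)\,r_1^2\,\big[\sigma^2r_1^2+(\sigma-2)^2r_2^2\big]\le0 .
\end{equation}
This contradicts Eq.~(\ref{hurwitz}) and completes the proof of Result 3.

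In summary, slow cycles produce the phases $\mp\pi W$ whatever their timing, and mirror symmetry makes these values exact. A nonzero value, however, calls for a richer structure than two counter-moving rings.

\section{Multilayer Phase Shifter: Design and Applications}

The design keeps the familiar unit of two moving rings and a stationary intermediate layer, called a \emph{sandwich} below. The sandwich is placed between two thick \emph{covers}, which carry the slowest mode. Its two rings are driven independently. Their mean velocity rotates the phase of the coupling between the covers, while their velocity difference selects the cover that holds the mode.

\emph{Result 4. (a) There is a continuous five-layer stack, with only two moving rings, that has gapped cycles with every integer $W$. (b) There is a well-mixed four-layer stack that has a gapped cycle with odd $W$. (c) There is a continuous mirror-symmetric stack, with three pairs of counter-moving rings and three stationary layers, that has gapped cycles with every integer $W$.}

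Parts (a) and (b) show that both thresholds in Result 3 are sharp. Part (c) realizes the exact phase of Eq.~(\ref{exact}). In (a) and (c) it suffices to find one cycle with $|W|=1$.

\subsection{Reduction to the covers}

Use dimensionless units and fix $0<k<\pi/2$. The layers are listed in Table~\ref{layers}. They involve two small parameters, $\eta$ and $h$, of which $h$ again measures the exchange between the two rings.

\begin{table}[ht]
\caption{\label{layers}Layers of the phase shifter. The last two columns enter Eq.~(\ref{transfer}).}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Layer & Thickness $d$ & $D$ & $kv$ & $\zeta$ & $\varrho$\\ \hline
Cover & $w=1$ or $2$ & $1$ & $\eta U$ & $w^2(k^2+z+i\eta U)$ & $\eta w$\\
Thin ring & $\eta$ & $\eta^2$ & $V$ & $\eta^2k^2+z+iV$ & $1$\\
Intermediate layer & $\eta^2$ & $h\eta^3$ & $0$ & $\eta^4k^2+\eta z/h$ & $1/h$
\end{tabular}
\end{ruledtabular}
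\end{table}

Let $C(\zeta)=\cosh\sqrt\zeta$ and $S(\zeta)=\sinh\sqrt\zeta/\sqrt\zeta$. For a solution of $Lf=zf$, each layer transfers the pair $(f,J)$, with $J=D\partial_yf/\eta$, by the exact matrix
\begin{equation}\label{transfer}
\begin{pmatrix}C(\zeta)&\varrho\,S(\zeta)\\ \zeta S(\zeta)/\varrho&C(\zeta)\end{pmatrix},\qquad
\zeta=d^2\Big(k^2+\frac{z+ikv}D\Big),\qquad\varrho=\frac{\eta d}D .
\end{equation}
As $\eta\to0$, a sandwich with ring velocities $V_1/k$ and $V_2/k$ has the transfer matrix
\begin{equation}
T(z)=\begin{pmatrix}C_2&S_2\\ \zeta_2S_2&C_2\end{pmatrix}
\begin{pmatrix}1&1/h\\0&1\end{pmatrix}
\begin{pmatrix}C_1&S_1\\ \zeta_1S_1&C_1\end{pmatrix},
\end{equation}
where $\zeta_j=z+iV_j$, $C_j=C(\zeta_j)$ and $S_j=S(\zeta_j)$.

The entry $T_{12}$ has no zero with $\re z>-\pi^2/4$. Indeed, a zero gives a nontrivial solution of $f''=(z+iV_j)f$ on two adjacent unit intervals. It vanishes at the outer ends and has derivative $h[f]$ at the junction, where $[f]$ is its jump. Multiplying by $\bar f$ and integrating gives
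\[
\re z\int|f|^2=-\int|f'|^2-h|[f]|^2\le-\frac{\pi^2}4\int|f|^2 .
\]

Now set $z=-k^2$, and prescribe the values $a$ and $a'$ on the two faces of the sandwich. Since $\det T=1$, the fluxes delivered to the adjacent covers are $ga'-\Lambda_1a$ and $ga-\Lambda_2a'$. Here $g=1/T_{12}$, $\Lambda_1=T_{11}/T_{12}$ and $\Lambda_2=T_{22}/T_{12}$. With $Y(\zeta)=\sqrt\zeta\tanh\sqrt\zeta$, multiplication of the matrices gives
\begin{equation}\label{coeff}
g=\frac h{C_1C_2+h(C_1S_2+S_1C_2)},\qquad
\Lambda_1=Y(\zeta_1)+g\frac{C_2}{C_1},\qquad
\Lambda_2=Y(\zeta_2)+g\frac{C_1}{C_2} .
\end{equation}
For $n$ covers separated by sandwiches, the balance equations
\begin{equation}\label{balance}
w_j(\mu+iU_j)\,a_j=\text{total flux delivered to cover }j
\end{equation}
define a tridiagonal eigenvalue problem $Ma=\mu a$.

\emph{Reduction. Fix $h$ and a cycle of the parameters $U$ and $V$ along which $M$ has a dominant eigenvalue. For all sufficiently small $\eta$, the cycle is gapped for Eq.~(\ref{model}), and $W$ is the winding number of $a_n/a_1$ in the dominant eigenvector of $M$.}

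To see this, let $\mathcal T$ be the transfer matrix of the whole stack, so that $\chi=\eta\mathcal T_{21}$ and $\Phi(\ell)=\mathcal T_{11}$. All limits below are uniform along the cycle and locally uniform in the spectral variable. At fixed $z$, only the lower left entry of a cover matrix is of order $1/\eta$. Hence
\[
\eta^n\mathcal T_{21}(z)\longrightarrow
\prod_{\rm covers}w_j(k^2+z)\,S\big(w_j^2(k^2+z)\big)\prod_{\rm sandwiches}T_{12}(z).
\]
In the half-plane $\re z>-\pi^2/4$, the only zero of this limit is $z=-k^2$, with multiplicity $n$. Fix $z_*\in(-\pi^2/4,-k^2)$. By Eq.~(\ref{box}), the eigenvalues with $\re z\ge z_*$ lie in a compact set independent of $\eta$. Hurwitz's theorem then shows that there are exactly $n$ of them for small $\eta$.

Next put $z=-k^2+\eta\mu$. A cover matrix now tends to
$\left(\begin{smallmatrix}1&0\\ w(\mu+iU)&1\end{smallmatrix}\right)$.
Eliminating $J$ from the limiting recursion gives the three-term recursion of Eq.~(\ref{balance}). Therefore $\mathcal T_{21}$ tends to $\det(\mu-M)$ times the nonzero constant $\prod w_j\prod T_{12}(-k^2)$. By Hurwitz's theorem again, the $n$ eigenvalues are $-k^2+\eta[\mu_j+o(1)]$, where the $\mu_j$ are the eigenvalues of $M$. The dominant one stays dominant, and its wall ratio $\mathcal T_{11}$ tends to $a_n/a_1$. Uniform convergence preserves the winding number, which proves the reduction.

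It remains to identify the two controls. Take $V_1=V-h\xi$ and $V_2=V+h\xi$, and write $\zeta=-k^2+iV$. For bounded $V$ and $\xi$, Eq.~(\ref{coeff}) gives
\begin{equation}\label{smallh}
g=hg_0+O(h^2),\qquad \Lambda_2-\Lambda_1=2h\xi\,\Gamma+O(h^2),\qquad g_0=C(\zeta)^{-2},\qquad\Gamma=iY'(\zeta).
\end{equation}
With $\theta_j=(j-\frac12)\pi$, the classical expansions are $C=\prod_{j\ge1}(1+\zeta/\theta_j^2)$ and $Y=\sum_{j\ge1}2\zeta/(\zeta+\theta_j^2)$. They show that $g_0=|g_0|e^{-i\varphi}$ and that, for $V>0$,
\begin{equation}\label{controls}
\varphi(V)=2\sum_{j\ge1}\arctan\frac V{\theta_j^2-k^2},\qquad
\re\Gamma=\sum_{j\ge1}\frac{4\theta_j^2(\theta_j^2-k^2)V}{|\theta_j^2+\zeta|^4}>0 .
\end{equation}
The angle $\varphi$ increases strictly from $0$ to $\infty$. Define $V_a$ and $V_b$ by $\varphi(V_a)=\pi$ and $\varphi(V_b)=2\pi$. The coupling $g_0$ is negative at $V_a$ and positive at $V_b$, and it does not vanish in between.

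\subsection{Two moving rings}

For part (a), place one sandwich between two stationary covers with $w=1$. By Eq.~(\ref{smallh}),
\begin{equation}\label{K1}
M=-\tfrac12(\Lambda_1+\Lambda_2)I+h\,[K_1+O(h)],\qquad
K_1=\begin{pmatrix}\delta&g_0\\ g_0&-\delta\end{pmatrix},\qquad\delta=\xi\Gamma .
\end{equation}
The matrix $K_1$ has a dominant eigenvalue $\nu=\sqrt{\delta^2+g_0^2}$, with $\re\nu>0$, whenever the radicand avoids $(-\infty,0]$.

Let the cycle be the boundary of the rectangle $V_a\le V\le V_b$, $|\xi|\le X$. Since $\re\Gamma>0$, the number $\Gamma^2$ avoids $(-\infty,0]$. On the sides $V=V_a,V_b$ one has $g_0^2>0$, so the radicand is positive or nonreal. On the sides $\xi=\pm X$ it equals $X^2(\Gamma^2+g_0^2/X^2)$, which avoids $(-\infty,0]$ for large $X$ by compactness. Thus $\nu$ is dominant along the whole cycle.

The ratio of the components of its eigenvector is
\begin{equation}\label{ratio}
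\frac{a_2}{a_1}=\frac{g_0}{\nu+\delta}=\frac{\nu-\delta}{g_0} .
\end{equation}
Traverse the half $\xi\ge0$ from $V_a$ to $V_b$. There $\nu+\delta$ stays in the right half-plane and is positive at both ends. The argument of the ratio therefore changes like that of $g_0$, by $-\pi$. On the return half $\xi\le0$, the same is true of $\nu-\delta$, and the argument changes like that of $1/g_0$, again by $-\pi$. The winding number is $-1$. Dominance and winding number persist for small $h$, and then for small $\eta$ by the reduction. This proves part (a).

The cycle goes around EPs and never through them. The real part of $g_0/\Gamma$ changes sign between $V_a$ and $V_b$. Where it vanishes, $K_1$ has a pair of EPs at $\xi=\pm|g_0/\Gamma|$, which lie inside the rectangle for large $X$.

For part (b), use Eq.~(\ref{lumped}) with capacities $(1/\eta,1,1,1/\eta)$, conductances $(1,h,1)$, equal diffusivities, and
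\[
kv=(\eta U,\ V-h\xi,\ V+h\xi,\ -\eta U).
\]
Remove the common decay rate $k^2D$. As $\eta\to0$, two eigenvalues tend to those of the inner block, whose real parts are at most $-1$. The other two are $\eta[\mu+o(1)]$, where $\mu$ is an eigenvalue of the matrix obtained by eliminating the inner amplitudes in the steady state. The elimination gives the form (\ref{K1}), now with
\[
g_0=(1+iV)^{-2},\qquad\Gamma=ig_0,\qquad\delta=\xi\Gamma-iU/h .
\]
Choose $U=h\xi\im\Gamma$. Then $\delta=2V\xi/(1+V^2)^2$ is a free real parameter.

Take the boundary of the rectangle $\frac12\le V\le2$, $|\delta|\le1$. On $|\delta|=1$ the radicand has positive real part, since $|g_0|<1$. At $V=\frac12$ and $V=2$ it is nonreal. Hence $\nu$ is dominant. At $\delta=0$, the ratio (\ref{ratio}) is the sign of $\re g_0$, which is $+1$ at $V=\frac12$ and $-1$ at $V=2$. The half $\delta\ge0$ thus contributes an odd multiple of $\pi$ to its argument. The map $\delta\to-\delta$ inverts the ratio, so the return half contributes the same amount. Therefore $W$ is odd for small $h$ and then small $\eta$, which proves part (b).

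\subsection{Counter-moving rings and the exact phase}

For part (c), the stack consists of the following elements, in order:
\begin{enumerate}
\item a cover with $w=1$ and parameter $U$;
\item a sandwich with parameters $(V_1,V_2)$;
\item a stationary cover with $w=2$;
\item a sandwich with parameters $(-V_2,-V_1)$;
\item a cover with $w=1$ and parameter $-U$.
\end{enumerate}
It is mirror symmetric and counter-moving. The coefficients of the second sandwich are the complex conjugates of those of the first, with the faces interchanged. Equation (\ref{balance}) gives
\begin{equation}
M=\begin{pmatrix}-\Lambda_1-iU&g&0\\ g/2&-\re\Lambda_2&\bar g/2\\ 0&\bar g&-\bar\Lambda_1+iU\end{pmatrix}.
\end{equation}
Use $\varphi$ and a real number $\delta$ as the cycle parameters. For a large constant $R$, prescribe the velocities by
\begin{equation}\label{protocol}
V=V(\varphi),\qquad\xi=-\frac{|g_0|\,\delta}{2\re\Gamma},\qquad
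U=-\im\Lambda_1-h|g_0|\,\Omega,\qquad\Omega=\frac{\sin2\varphi}{2R} .
\end{equation}
Then $M=-(\re\Lambda_1)I+h|g_0|\,[K_2+O(h)]$, where
\begin{equation}
K_2=\begin{pmatrix}i\Omega&e^{-i\varphi}&0\\ e^{-i\varphi}/2&\delta&e^{i\varphi}/2\\ 0&e^{i\varphi}&-i\Omega\end{pmatrix}.
\end{equation}
Its characteristic polynomial is
\begin{equation}\label{cubic}
\det(\nu-K_2)=(\nu-\delta)(\nu^2+\Omega^2)-\nu\cos2\varphi-\Omega\sin2\varphi .
\end{equation}
The first two rows of the eigenvalue equation give
\begin{equation}\label{ratio3}
\frac{a_3}{a_1}=2(\nu-\delta)(\nu-i\Omega)-e^{-2i\varphi} .
\end{equation}
The cycle is the boundary of the rectangle $\pi\le\varphi\le2\pi$, $|\delta|\le R$. Its sides can be examined in turn.

On $\varphi=\pi$ and $\varphi=2\pi$, one has $\Omega=0$, and the eigenvalues are $0$ and $(\delta\pm\sqrt{\delta^2+4})/2$. The positive one is dominant. It obeys $\nu(\nu-\delta)=1$, so $a_3/a_1=1$.

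On $\delta=R$, Gershgorin's theorem places one eigenvalue within distance $1$ of $R$, and the other two within distance $1$ of $\pm i\Omega$. The first is dominant. The first and third rows give
\[
\frac{a_3}{a_1}=e^{2i\varphi}\,\frac{\nu-i\Omega}{\nu+i\Omega},
\]
which tends uniformly to $e^{2i\varphi}$ as $R\to\infty$.

On $\delta=-R$, put $\nu=\tau/R$ and multiply Eq.~(\ref{cubic}) by $R$. The result tends to
\[
\tau^2-\tau\cos2\varphi-\tfrac14\sin^22\varphi=(\tau-\cos^2\varphi)(\tau+\sin^2\varphi).
\]
These two roots differ by $1$ for every $\varphi$. The trace shows that the third eigenvalue is $-R+O(1/R)$. Hence $\nu=[\cos^2\varphi+o(1)]/R$ is dominant for large $R$. By Eq.~(\ref{ratio3}), the ratio tends uniformly to $2\cos^2\varphi-i\sin2\varphi-e^{-2i\varphi}=1$.

For large $R$, the ratio therefore makes one full turn on the side $\delta=R$ and stays near $1$ elsewhere. Its winding number is $+1$ when that side is traversed with increasing $\varphi$. Fix such an $R$, then take $h$ small, and finally take $\eta$ small. The reduction gives a gapped cycle of the full equation with $W=1$, which proves part (c).

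By Result 2, every sufficiently slow run of this cycle moves the crests on the two walls by exactly half a wavelength, in opposite directions, once the transients have decayed. A pause has no effect on this displacement, and the reversed cycle undoes it. The device thus converts the signed number of velocity cycles into a displacement of the concentration or temperature pattern. Small errors in the thicknesses, diffusivities or velocities change $\chi$ only slightly, so they preserve the gap and $W$. If they also preserve the mirror symmetry, the displacement remains exact.

\section{Conclusion}

The phase obtained by driving two rings through their EP depends on the timing. A phase that depends only on the path nevertheless exists in layered diffusion. For the full advection-diffusion equation it equals $\mp\pi W$ on the two walls, where $W$ is the winding number of the ratio of the wall amplitudes. Two independent velocities are necessary and sufficient for $W\neq0$, and so are four layers in well-mixed models. A mirror-symmetric stack of counter-moving rings removes the dynamical phase and makes the quantization exact at small finite rates.

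The constructions prove existence and have not been optimized. No numerical thresholds for $R$, $h$, $\eta$ or $\epsilon$ are given, and no simulations or experiments are reported. The gap of the designs is much smaller than their decay rate, so a slow cycle strongly attenuates the signal. A design with a larger ratio of gap to decay rate is the main step toward an experiment. It also remains open whether three homogeneous layers that are not well mixed can have $W\ne0$ when they are driven independently.

\end{document}
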